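# Even Induced Subgraphs of Bridgeless Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is even if all its degrees are even. Scott asked in 2001 whether every graph has an odd induced subgraph containing a constant fraction of its edges, and noted that the same question is open for even induced subgraphs. An even subgraph contains no bridge, so bridges have to be discounted.

We prove that they are the only obstruction: every graph has an even induced subgraph containing a constant fraction of its non-bridge edges. A linear bound was previously known for graphs of large average degree. The proof labels the vertices by elements of $\mathbb F_2^2$ and builds the labeling in stages, using linear algebra and local complementation.

## 1. Introduction

By a theorem of Gallai [9, Problem 5.17], the vertex set of every graph can be split into two sets that induce even subgraphs. Hence some even induced subgraph contains half of the vertices. The counterpart for odd induced subgraphs, in which all degrees are odd, took much longer. Ferber and Krivelevich [6] showed that every graph without isolated vertices has one on a constant fraction of its vertices, and Zeng [11] raised this fraction to $1/5$.

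Scott [10, Section 6] proposed to count edges instead. Let $f_o^*(G)$ and $f_e^*(G)$ be the largest numbers of edges in an odd and in an even induced subgraph of a graph $G$ with $n$ vertices and $m$ edges. Scott asked whether $f_o^*(G)=\Omega(m)$, and noted that the corresponding question for $f_e^*$ is open. After a bound of order $m^{4/7}$ by Liu [8], the odd case was settled by Ai, Guo, Gutin and Zhou [1]. For the even case they observed that $f_e^*$ vanishes on forests, and they proved that $f_e^*(G)\ge (m-11n)/120$. This gives no information when the average degree is at most $22$.

In this paper we determine $f_e^*(G)$ up to a constant factor for every graph: it is proportional to the number of edges that are not bridges (Theorem 6.1). In particular, Scott's question has a positive answer for bridgeless graphs and for graphs of minimum degree at least three. The result is an induced counterpart of the fact that every bridgeless graph has an even subgraph with at least $2m/3$ edges, which follows from [2]. Our constant is very small, and we do not try to optimize it.

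The main difficulty comes from long paths of vertices of degree two. These paths may carry almost all edges, their lengths may have many different orders of magnitude, and the rest of the graph is arbitrary. We must use a constant fraction of them, by length, in a single induced subgraph.

In Section 2 we replace even sets by balanced labelings. Section 3 shows how to extend a labeling without disturbing what it already achieves. Section 4 treats parts of bounded degree. In Section 5 we combine these tools to handle paths of arbitrary lengths, and in Section 6 we deduce the main result.

## 2. Balanced labelings

Graphs are finite and simple, and ranks are taken over $\mathbb F_2$. We write $A$ for the adjacency matrix of the graph $G=(V,E)$ under consideration. Its row at $v$, viewed as a linear form, is $A_v$, and the restriction of this row to $S\subseteq V$ is $A_v|_S$. The *rank of $P$ on $S$* is the rank of $A[P,S]$.

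A set $S$ *dominates* $P$ if every vertex of $P$ has a neighbour in $S$. If $S'\subseteq S$ indexes a column basis of $A[P,S]$, then every subset of $P$ has the same rank on $S'$ as on $S$. In particular, if $S$ dominates $P$, then so does $S'$.

Let $\mathbb K=\mathbb F_2^2$, and call its three nonzero elements *colours*. Let $\langle\cdot,\cdot\rangle$ be the alternating bilinear form on $\mathbb K$ that takes the value $1$ exactly on pairs of distinct colours.

A *labeling* is a map $z\colon V\to\mathbb K$. We put $(Az)_v=\sum_{x\in N(v)}z_x$ and call $(z_v,(Az)_v)$ the *state* of $v$.

- An edge $uv$ is *active* if $\langle z_u,z_v\rangle=1$.
- A vertex $v$ is a *defect* if $\langle z_v,(Az)_v\rangle=1$, that is, if it meets an odd number of active edges.
- The labeling is *balanced* if it has no defects.
- The labeling *covers* $v$ if $(Az)_v\ne0$. It covers a set if it covers all its elements.

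The next lemma is an instance of the coset description of orienting vectors, due to Bouchet [4, Theorem 6.7]; see Brijder [5, Section 6] for its formulation in terms of multimatroids. We include a direct proof.

**Lemma 2.1.** *If $G$ has a balanced labeling with $k$ active edges, then $f_e^*(G)\ge k/4$.*

*Proof.* Let $P$ be the support of the labeling $z$. For $v\in P$ we have $(Az)_v=\delta_vz_v$ with $\delta_v\in\mathbb F_2$. Let $M=A[P,P]+\operatorname{diag}(\delta)$. Every $w\in\ker M$ satisfies $0=w^{T}Mw=\delta^{T}w$. As $M$ is symmetric, $Mx=\delta$ therefore has a solution.

Every solution $x$ satisfies $(Ax)_v=\delta_v(1+x_v)$ for $v\in P$, so its support induces an even subgraph. For every linear map $\ell\colon\mathbb K\to\mathbb F_2$, the vector $x+\ell\circ z$ is also a solution. If $\ell$ is uniformly random, then its support contains both ends of any given active edge with probability $1/4$. ∎

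The *local complement* $G*v$ is obtained by complementing the subgraph induced by $N(v)$. It is connected if and only if $G$ is. Its effect on labelings is similar to its effect on even sets, which is described in [1].

**Lemma 2.2.** *Let $A'$ be the adjacency matrix of $G*v$. For a labeling $z$, let $z'$ be obtained by replacing $z_v$ with $z_v+(Az)_v$. Then $(A'z')_x=(Az)_x+z_x$ for $x\in N(v)$, and $(A'z')_x=(Az)_x$ for all other $x$.*

*Proof.* For $x\in N(v)$, the change of edges adds $(Az)_v+z_x$, and the change of $z_v$ adds $(Az)_v$. For other $x$, neither the neighbours nor their labels change. ∎

Thus $z\mapsto z'$ is a linear bijection that preserves the set of defects. It transforms the state of each vertex by an invertible linear map. A vertex other than $v$ with label $0$ keeps its state.

The following is a consequence of a standard property of vertex-minors, cf. [3].

**Lemma 2.3.** *Let $G$ be a connected graph with vertices $v_1,\dots,v_n$. Some sequence of local complementations turns $G$ into a graph in which every set $\{v_1,\dots,v_i\}$ induces a connected subgraph.*

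*Proof.* If $G-v$ is disconnected, then the complement of $G[N(v)]$ is connected, and hence so is $(G*v)-v$. For $i=n,n-1,\dots,2$, apply this to $v_i$ in the subgraph induced by $v_1,\dots,v_i$, complementing the whole graph at $v_i$ when needed. Longer initial segments contain $v_i$, so they stay connected. ∎

## 3. Extensions of labelings

Let $z$ be balanced, let $B$ contain its support, and let $S\subseteq V$. An *$(S,B)$-extension* of $z$ is a labeling $u$ supported on $S\setminus B$ such that $Au$ vanishes on $B$ and $z+u$ is balanced. Edges that are active in $z$ remain active in $z+u$.

### 3.1. Covering vertices

For a colour $c$, put $S_c=\{v\in S:(Az)_v\in\{0,c\}\}$ and
$$V_c=V_c(z,S,B)=\{y\in\mathbb F_2^{S_c}: y\text{ and }Ay\text{ vanish on }B\}.$$
Here and below, vectors are extended by zeros. The codimension of $V_c$ in $\mathbb F_2^{S_c}$ is at most $2|B|$. A *random step* is the labeling $cy$, where $c$ is a uniformly random colour and $y$ is uniform in $V_c$.

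**Lemma 3.1.** *Every $cy$ with $y\in V_c$ is an $(S,B)$-extension of $z$. The vertices whose rows vanish on all three spaces $V_c$ have rank at most $6|B|$ on $S$. Every other vertex is covered after a random step with probability at least $1/6$.*

*Proof.* In $z+cy$, both entries of the state of a vertex in the support of $y$ lie in $\{0,c\}$. The states on $B$ are unchanged, and all other labels are zero. This proves the first statement. The second holds because the three sets $S_c$ have union $S$. Finally, if $A_v$ is nonzero on $V_c$, then for this colour $(A(z+cy))_v$ is uniform on two values. ∎

### 3.2. Covering pairs

Covering two vertices at once is harder, since every step that covers one of them may uncover the other. We overcome this by also labeling a random sample of the pairs.

We use the following standard fact about sampling. Let $Z_1,Z_2,\dots$ be independent and identically distributed finite sets of vectors. The probability that $Z_j$ enlarges the span of its predecessors is nonincreasing in $j$. Hence
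$$\Pr\bigl(Z_{k+1}\not\subseteq\operatorname{span}(Z_1,\dots,Z_k)\bigr)\le \tfrac1k\,\mathbb E\dim\operatorname{span}(Z_1,\dots,Z_k).\tag{1}$$

Fix a positive integer $s$ and a set $S$ with $|S|\le s$. A probability distribution $\mu$ on ordered pairs $(a,b)$ of distinct vertices is *$\Lambda$-spread*, where $\Lambda\ge1$, if
$$\mu(A_b|_S\in X)\le\Lambda\dim X/s\qquad\text{for every subspace }X\subseteq\mathbb F_2^S.$$
The *load* of $\mu$ is the largest probability with which a given vertex belongs to the pair. We use the same letter for a sample of pairs and for the set of its vertices.

**Lemma 3.2.** *Let $\varepsilon=10^{-5}\Lambda^{-2}$ and $d=\varepsilon s$. Let $z$ be balanced with support of size at most $d$, and let $c$ be a colour. Let $\nu$ be a $\Lambda$-spread distribution of load at most $\varepsilon/s$ on pairs with $(Az)_a=c$ and $(Az)_b=0$.*

*For a sample $Y$ of $8s$ independent pairs from $\nu$, let*
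$$\beta(Y)=\min_B\max_u\ \nu(z+u\text{ covers }a\text{ and }b).$$
*Here $B$ ranges over the sets of size at most $d$ that contain the support of $z$, and $u$ ranges over the $(S\cup Y,B)$-extensions of $z$. Then $\mathbb E\beta(Y)\ge\varepsilon/16$.*

*Proof.* Put $k=8s$ and $Y=((a_i,b_i))_{i\le k}$, and write $a(Y)$ and $b(Y)$ for its two lists of vertices. Fix a minimizing $B$ for each $Y$. The spaces of Section 3.1 are taken with respect to $z$, $S\cup Y$ and $B$.

Call a pair $(a,b)$ *easy* if $A_b$ is nonzero on $V_{c'}$ for some colour $c'\ne c$, or if both $A_b$ and $A_a+A_b$ are nonzero on $V_c$. In the first case, half of the steps of colour $c'$ cover the pair. In the second, at least a quarter of the $y\in V_c$ satisfy $A_by=1$ and $A_ay=0$, and these steps cover the pair. So $\beta(Y)\ge\nu(\text{easy})/12$, and we may assume that $\mathbb E\,\nu(\text{easy})\le\varepsilon$.

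Call a pair *tied* if $A_b$ vanishes on $V_{c'}$ for both $c'\ne c$, and $A_a+A_b$ vanishes on $V_c$. If a pair is neither easy nor tied, then $A_b$ vanishes on all three spaces. By Lemma 3.1 such pairs have measure at most $6\Lambda\varepsilon$. Hence
$$\mathbb E\,\nu(\text{not tied})\le7\Lambda\varepsilon.$$

*The adjacencies between samples have small rank.* Let $Y'$ be an independent copy of $Y$. For tied pairs, the restrictions of $A_b$ to $b(Y)$ lie in a space of dimension at most $2d$. The same holds for the restrictions of $A_a+A_b$ to $Y$. Therefore
$$\mathbb E\operatorname{rank}A[a(Y'),b(Y)]\le4d+7\Lambda\varepsilon k\le60\Lambda d.$$
Interchanging $Y$ and $Y'$ and transposing gives the same bound for $A[b(Y'),a(Y)]$. The rows $A_a+A_b$ of the pairs in $Y'$ have expected rank at most $2d+7\Lambda\varepsilon k\le60\Lambda d$ on $a(Y)$. So the row space $\mathcal R\subseteq\mathbb F_2^k$ of $A[Y',a(Y)]$ satisfies
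$$\mathbb E\dim\mathcal R\le120\Lambda d.$$

Call an index $i$ *bad* if $a_i\in S$, if $a_i$ occurs more than once in $a(Y)$, or if the row of $a_i$ on $a(Y)$ agrees with no element of $\mathcal R$ outside coordinate $i$. By the load bound and (1), the expected number of bad indices is at most $8d+64d+120\Lambda d$.

Call a pair $(a,b)$ *good* if it is tied, both its rows on $a(Y)$ lie in $\mathcal R$, and $A_a|_S$ lies in the span of the rows $A_{a_i}|_S$. By (1), the expected measure of the other pairs is at most
$$7\Lambda\varepsilon+15\Lambda\varepsilon+\tfrac18<\tfrac17.$$

By Markov's inequality, with probability at least $1-\frac15-\frac27>\frac12$ both of the following hold:

- $\dim\mathcal R$ and the number of bad indices sum to at most $1560\Lambda d$;
- the good pairs have measure at least $1/2$.

It suffices to show that $\beta(Y)\ge1/8$ in this event.

*Construction of the extension.* Let $\mathcal Y$ be the space of $y\in\mathbb F_2^k$ that vanish at the bad indices and at the indices with $a_i\in B$, and are orthogonal to $\mathcal R$ and to the rows of $B$ on $a(Y)$. Its codimension $q$ is at most $1600\Lambda d$. We regard its elements as vectors on the vertices $a_i$. For every index $i$ that is not bad there is a $\delta_i\in\mathbb F_2$ such that
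$$(Ay)_{a_i}=\delta_iy_i\qquad\text{for all }y\in\mathcal Y.\tag{2}$$

Let $S^*=\{v\in S:(Az)_v=c\}$ and $M=\{(Ay)|_{S^*}:y\in\mathcal Y\}$. Choose $S'\subseteq S^*$ such that $M$ projects bijectively onto $\mathbb F_2^{S'}$. Fix $y\in\mathcal Y$ with $Ay=1$ on $S'$. For $x\in\mathbb F_2^{S'}$, define $y^x$ by $y^x_i=y_i(Ax)_{a_i}$. Let
$$\mathcal X=\{x\in\mathbb F_2^{S'}:y^x\in\mathcal Y,\text{ and }x\text{ and }Ax\text{ vanish on }B\}.$$
This is a subspace of codimension at most $q+2d$. Fix a colour $c'\ne c$, and for $x\in\mathcal X$ put
$$u=cy+c'(x+y^x).$$

Both $u$ and $Au$ vanish on $B$. A vertex $v$ in the support of $x$ has label $c'$. Since $(Az)_v+c(Ay)_v=0$, its neighbour sum lies in $\{0,c'\}$. A vertex $a_i$ with $y_i=1$ has label $c+c'(Ax)_{a_i}$, and by (2) its neighbour sum is $1+\delta_i$ times this label. So $u$ is an $(S\cup Y,B)$-extension.

For a good pair, the neighbour sums at $a$ and $b$ become $c+c'A_ax\ne0$ and $c'A_bx$. Thus a uniform $x\in\mathcal X$ covers the pair with probability $1/2$, unless $A_b$ vanishes on $\mathcal X$.

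It remains to bound these exceptions. The span of the rows $A_{a_i}|_{S^*}$ contains $M$ with codimension at most $q$. Since good pairs are tied, their rows $A_b|_{S^*}$ lie in a space $M^+\supseteq M$ of dimension at most $|S'|+q+2d$. The elements of $M$ induce all linear forms on $\mathcal X$. Hence those elements of $M^+$ that vanish on $\mathcal X$ form a space of dimension at most $2(q+2d)$. On $S\setminus S^*$, the rows $A_b$ of tied pairs have rank at most $4d$.

So the exceptional vertices $b$ have rank at most $2q+8d\le4000\Lambda d$ on $S$, and their pairs have measure at most $4000\Lambda^2\varepsilon<1/4$. Consequently $\beta(Y)\ge1/8$. ∎

We next allow the vertices $a$ to be covered by a preliminary step. The support of this step may be too large for Lemma 3.2, but local complementation removes most of it.

**Theorem 3.3.** *For all $p\in(0,1]$ and $\Lambda\ge1$ there are $\gamma,\theta\in(0,1]$ with the following property.*

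*Let $\mu$ be $\Lambda$-spread with load at most $\theta/s$, and let $d=10^{-8}p^2\Lambda^{-2}s$. Let $z$ be balanced with support in $B_0$, where $|B_0|\le d$. Suppose that, for some colour $c$ and some $y\in V_c(z,S,B_0)$, the labeling $z+cy$ covers $a$ with $\mu$-probability at least $p$.*

*Let $Y$ be a sample of $\lceil96s/p\rceil$ independent pairs from $\mu$, and let $B(Y)$ be any set of at most $d$ vertices, depending on $Y$. Then for each $Y$ there is a balanced labeling $z+u_1+u_2$ such that:*

1. *$u_1$ is supported on $S\setminus B_0$, and $Au_1$ vanishes on $B_0$;*
2. *$u_2$ is supported on $(S\cup Y)\setminus B_0$, and $Au_2$ vanishes on $B(Y)$;*
3. *the $\mu$-measure of the covered pairs has expectation at least $\gamma$ over $Y$.*

*Proof.* Let $P$ be the support of $y$. Apply local complementations at vertices of $P$, and transform $z+cy$ by Lemma 2.2, so that the set $I$ of vertices of $P$ with nonzero label is as small as possible. Denote the resulting graph, matrix and labeling by $G'$, $A'$ and $z_1$.

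The states on $P$ stay in $\{0,c\}^2$. We have $A'z_1=0$ on $I$, since otherwise one more local complementation would remove a vertex from $I$. Also $I$ is independent in $G'$. Indeed, if $v,v'\in I$ were adjacent, then complementing at $v$ and then at $v'$ would remove $v'$.

Choose $I'\subseteq I$ with $|I\setminus I'|\le|B_0|$ such that the indicator vector $e$ of $I'$ satisfies $A'e=0$ on $B_0$. Then $z_2=z_1+ce$ is balanced in $G'$. Its support lies in $B_1=B_0\cup(I\setminus I')$, which has size at most $2d$. Moreover, $e$ belongs to all three spaces $V_{c'}(z_2,S,B_1)$ of $G'$.

For small $\theta$, the pairs that avoid $S\cup B_0$ and have $a$ covered by $z_1$ have measure at least $5p/6$. Divide them into five classes:

- (i) those covered by $z_2$;
- (ii) those for which $z_2$ does not cover $a$;
- (iii) for each colour $c'$, those with $(A'z_2)_a=c'$ and $(A'z_2)_b=0$.

Let $\nu$ be $\mu$ conditioned on a class of measure at least $p/6$. By Lemma 2.2, the rows $A_b|_S$ with $b\notin S$ are turned into the rows $A'_b|_S$ by one invertible linear map. So $\nu$ is $\Lambda'$-spread in $G'$, where $\Lambda'=6\Lambda/p$.

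In case (i) we keep $z_2$.

In case (ii) we have $A'_ae=1$, so $A'_a$ is nonzero on all three spaces. If $z_2$ covers $b$, then half of the steps of any colour other than $(A'z_2)_b$ cover the pair. If $z_2$ does not cover $b$ and $A'_b$ is nonzero on $V_{c'}$, then at least a quarter of the steps of colour $c'$ cover the pair. The remaining pairs have $\nu$-measure at most $12\Lambda'd/s\le1/2$. So some $(S,B_1)$-extension covers $\nu$-measure at least $1/24$.

In case (iii), Chebyshev's inequality shows that with probability at least $1/2$ the sample contains $8s$ pairs from the class. Conditional on this, the first $8s$ of them are independent with law $\nu$. We apply Lemma 3.2 to them with $B=B_1\cup B(Y)$. This is allowed for small $\theta$, since $3d\le10^{-5}s/\Lambda'^2$. If the sample contains too few such pairs, we keep $z_2$.

In all cases the expected $\mu$-measure covered in $G'$ is at least some $2\gamma>0$ depending only on $p$ and $\Lambda$. Now transform back to $G$. Let $u_2$ correspond to the extension in case (iii), with $u_2=0$ otherwise, and let $u_1$ be the rest of the change from $z$. Statements 1 and 2 follow from Lemma 2.2.

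Vertices outside $S\cup B_0\cup Y$ have label $0$ and keep their states. So we lose only pairs that meet $Y$. These have measure at most $200\theta/p$, which is at most $\gamma$ for small $\theta$. ∎

## 4. Induced cycles and links

For a set $F$ of edges of a graph $J$, let $r_J(F)$ be the dimension of the projection of the cycle space of $J$ to $\mathbb F_2^F$. Writing $\operatorname{comp}$ for the number of components, we have
$$r_J(F)=|F|-\operatorname{comp}(J-F)+\operatorname{comp}(J).$$
Deleting an edge lowers this dimension by at most one. The *cycle rank* of $J$ is $r_J(E(J))$.

**Lemma 4.1.** *Let $J$ have at most $M$ edges and maximum degree at most $\Delta$, and let $r_J(F)\ge r>0$. Then $J$ has a $2$-regular induced subgraph containing at least $r^2/(12M\Delta^2)$ edges of $F$.*

*Proof.* As long as the dimension is at least $r/2$, some element of the cycle space contains at least $r/2$ edges of $F$. Hence in some cycle a fraction at least $r/(2M)$ of the edges lies in $F$.

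Choose a shortest cycle $C$ among those that maximize $|E(C)\cap F|/(|C|-2)$. It is induced, because a chord would give two shorter cycles whose denominators sum to $|C|-2$. It contains at least $|C|r/(6M)$ edges of $F$.

Select $C$ and delete its vertices and their neighbours. This removes at most $\Delta^2|C|$ edges. Repeat until the dimension falls below $r/2$. The selected cycles then have total length at least $r/(2\Delta^2)$. ∎

Let $U\subseteq V$. A *link* is one of the following:

- an induced cycle with at most one vertex outside $U$;
- a path with at least two edges, whose first and last vertices are its only vertices outside $U$, and which is induced apart from a possible edge between these two.

The vertices of a link outside $U$ are its *ends*, and the others are *inner*. For any colour $c$, a link has a proper $3$-colouring in which all ends have colour $c$. We call this a *$c$-labeling* of the link. It makes all edges of the link active.

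**Lemma 4.2.** *Let $|U|\le M$, and let $G[U]$ have maximum degree at most $\Delta$. Let $E_0$ be a set of edges between $U$ and $V\setminus U$, with at most $\Delta$ at each vertex of $U$. Suppose that $|E_0|$ exceeds the number of components of $G[U]$ that it meets by at least $r>0$. Suppose also that $F\subseteq E$ meets every path or cycle that starts and finishes with distinct edges of $E_0$ and otherwise runs in $G[U]$.*

*Then there is a list of at least $r/4$ links such that:*

1. *each link contains an edge of $F$ and has at most $4M/r+3$ vertices;*
2. *every end is incident with $E_0$;*
3. *each vertex of $U$ lies in at most $2\Delta$ of the links.*

*Proof.* Take a spanning forest of $G[U]$. In each component, pair up all but at most one of the incident edges of $E_0$ so that the connecting forest paths have minimum total length. These paths are edge-disjoint, and there are at least $r/2$ of them. So at least $r/4$ have at most $4M/r$ edges. Each vertex lies on at most $2\Delta$ paths, trivial paths included.

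Extend such a path by its two edges of $E_0$. If its outer vertices are distinct, join them by an edge, adding it temporarily if necessary. The resulting cycle contains an edge $f\in F$ other than this joining edge. A shortest cycle through $f$ within the same vertex set is induced. After removing the joining edge, if it is used, we have a link. ∎

We recall the following result, which deals with dense parts of a graph.

**Proposition 4.3** ([1, Theorem 1.3]). *Every graph $G$ with $n$ vertices and $m$ edges satisfies $f_e^*(G)\ge(m-11n)/120$.*

**Lemma 4.4.** *There is a $c_1>0$ such that every graph with $m$ edges and cycle rank $r\ge m/18$ satisfies $f_e^*(G)\ge c_1m$.*

*Proof.* We may assume that $m>0$ and that there are no isolated vertices. Fix integers $\Delta_1<\dots<\Delta_{145}$, each sufficiently large in terms of the previous one. For two consecutive terms $\Delta<\Delta'$, at most $m/72\le r/4$ edges meet a vertex of degree in $(\Delta,\Delta']$.

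Let $U$ be the set of vertices of degree at most $\Delta$, and let $R$ be the set of those of degree greater than $\Delta'$. Then $|R|\le2m/\Delta'$. If $G[R]$ has at least $r/4$ edges, apply Proposition 4.3 to it. If $G[U]$ has cycle rank at least $r/4$, apply Lemma 4.1 to it.

Otherwise, let $E_0$ consist of all edges between $U$ and $R$. The graph formed by $G[U]$ and $E_0$ has cycle rank at least $r/2$, and identifying the vertices of $R$ does not lower it. So $|E_0|$ exceeds the number of components of $G[U]$ that it meets by at least $r/4$. Lemma 4.2, with $F=E_0$ and $M=2m$, gives at least $r/16$ links with fewer than $600$ vertices each. Select a positive fraction of them, depending only on $\Delta$, whose sets of inner vertices are pairwise disjoint and nonadjacent.

Choose $R'\subseteq R$ uniformly at random. Keep a link if its ends are exactly the vertices of $R'$ adjacent to its inner vertices. This has probability at least $2^{-600\Delta}$. So for some $R'$ we keep at least $\beta m$ links, where $\beta>0$ depends only on $\Delta$. By linear algebra, after omitting at most $|R|\le\beta m/2$ of them, every vertex of $R'$ meets an even number of link edges.

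Give $R'$ a colour $c$, give the remaining links $c$-labelings, and label all other vertices $0$. This labeling is balanced and has at least $\beta m/2$ active edges. Apply Lemma 2.1. ∎

## 5. Weighted pairs of defects

The aim of this section is the following result.

**Theorem 5.1.** *There is a $c_2>0$ with the following property. Let $H$ be a connected graph with disjoint pairs of vertices of weights $w_1\ge\dots\ge w_n>0$. Then $H$ has a labeling whose set of defects is a union of some of these pairs, of total weight at least $c_2\sum_iw_i$.*

Let the $i$-th pair be $\{v_{2i-1},v_{2i}\}$. By Lemmas 2.2 and 2.3 we may assume that $\{v_1,\dots,v_{2N}\}$ induces a connected subgraph for every $N\le n$. All unpaired vertices will have label $0$, so we delete them.

Throughout this section, $G$ is the graph obtained by adding a path $v_{2i-1}v'_{2i-1}v'_{2i}v_{2i}$ with two new vertices for each $i$. Let $e_i$ be the middle edge of this path, and give it weight $w_i$. If $z$ is balanced in $G$, then the defects of its restriction to $H$ are exactly the vertices of the pairs for which $e_i$ is active. So we must activate edges $e_i$ of large total weight.

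### 5.1. One scale

Let $S_N$ be the set of the $4N$ vertices on the first $N$ added paths. In the next lemma, $z$ is an arbitrary balanced labeling of $G$, and $B$ is an arbitrary set containing its support.

**Lemma 5.2.** *For every $\eta>0$ there is an $\alpha_0>0$, independent of $G$, such that for each $1\le N\le n$ one of the following holds for some $\alpha\in[\alpha_0,1]$.*

*(a) Whenever $|B|\le\alpha N$, some $(S_N,B)$-extension of $z$ activates at least $\alpha N$ further edges among $e_1,\dots,e_N$.*

*(b) There is a family of at least $\alpha N$ disjoint pairs of vertices, dominated by at most $\eta\alpha^2N$ vertices, with the following property. Whenever $z$ covers $k$ of these pairs, some $(S_N,B)$-extension activates at least $k/3-|B|/\alpha$ further edges among $e_1,\dots,e_N$.*

*Proof.* The argument below yields a constant $\alpha(\Delta)\in(0,1]$ for every integer $\Delta\ge2$. Choose integers $2=\Delta_1<\dots<\Delta_{41}$ with $\Delta_{j+1}\ge2/(\eta\alpha(\Delta_j)^2)$, and let $\alpha_0=\min_j\alpha(\Delta_j)$.

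Let $P=\{v_1,\dots,v_{2N}\}$. For $j=41,40,\dots,1$ in turn, keep selecting vertices of $H$ that have at least $\Delta_j$ neighbours in $P$ not yet dominated. Let $U_j$ be the undominated part of $P$ at the end of stage $j$. Then:

- $U_1\subseteq\dots\subseteq U_{41}$;
- $P\setminus U_j$ is dominated by at most $2N/\Delta_j$ vertices;
- every vertex of $H$ has fewer than $\Delta_j$ neighbours in $U_j$.

The numbers $2|U_j|-\operatorname{comp}(H[U_j])$ are nondecreasing and lie in $[0,4N]$. Fix $j$ for which the increase to the next one is at most $N/10$. A component of $H[U_{j+1}]$ containing $k$ components of $H[U_j]$ and $l$ further vertices contributes $k+2l-1$ to this increase. Hence the vertices of $U_{j+1}\setminus U_j$, together with the components of $H[U_j]$ that are not components of $H[U_{j+1}]$, number at most $N/5$.

Put $\Delta=\Delta_j$, $U=U_j\cup\{v'_1,\dots,v'_{2N}\}$, $J=G[U]$ and $F=\{e_1,\dots,e_N\}$. Every vertex of $G$ has at most $\Delta$ neighbours in $U$.

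Suppose first that $r_J(F)\ge N/4$. Delete $B$ and its neighbours from $J$. This removes at most $\Delta(\Delta+1)|B|$ edges, so the dimension stays at least $N/8$ if $|B|/N$ is small in terms of $\Delta$. Apply Lemma 4.1 and colour the resulting cycles properly. This gives (a).

Suppose now that $r_J(F)<N/4$. Then $U_j\ne P$ and $\operatorname{comp}(J-F)-\operatorname{comp}(J)>3N/4$. Since $H[P]$ is connected, all but at most $N/5$ components of $J-F$ have an edge to $P\setminus U_{j+1}$. Let $E_0$ contain one such edge for each of these components. Lemma 4.2 applies with $r=N/2$ and $M=4N$. It gives at least $N/8$ links, each with at most $35$ vertices and containing an edge of $F$.

Say that one link touches another if a vertex of the first is equal or adjacent to an inner vertex of the second. Each link touches at most $70\Delta(\Delta+1)$ others. So we can select a positive fraction of the links, depending only on $\Delta$, none of which touches another. In particular, the selected links are disjoint.

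Call a colour $c$ *suitable* for a link in the following cases:

- the link has no end;
- it has one end $v$, and $\langle c,(Az)_v\rangle=0$;
- it has two ends, and $\langle c,(Az)_v\rangle=1$ for both ends $v$.

A suitable colour exists if the link has at most one end, or if $z$ covers both ends.

Suppose that $k$ of the selected links have a suitable colour. Discard those that meet $B$ or have an inner vertex adjacent to $B$; there are at most $(\Delta+1)|B|$ of them. Some colour $c$ is suitable for a third of the rest. Give these links $c$-labelings. Their contributions to the neighbour sums on $B$ lie in $\mathbb K^B$, so after omitting at most $2|B|$ further links these contributions sum to zero.

The sum $u$ of the remaining $c$-labelings is an $(S_N,B)$-extension. Indeed, an inner vertex meets exactly two active edges. Edges between ends are inactive. At an end, suitability says that the number of active edges to $B$ has the same parity as the number of link edges. At least $k/3-(\Delta+3)|B|$ further edges of $F$ become active.

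If at least half of the selected links have at most one end, we obtain (a). Otherwise, the pairs of ends of the links with two ends give (b). They are dominated by at most $2N/\Delta_{j+1}\le\eta\alpha(\Delta)^2N$ vertices. ∎

### 5.2. All scales

Alternative (b) requires certain pairs to be covered by the part of the labeling built earlier. We therefore prove a stronger statement, in which covering vertices is also rewarded.

Choose constants in the following order.

- Let $\kappa_1=10^{-10}$ and $p=\kappa_1/4$, and let $Q$ be a sufficiently large integer.
- Take $\gamma,\theta$ from Theorem 3.3 for this $p$ and $\Lambda=800Q$.
- Put $C=36/\theta$ and $\kappa_2=10^{-14}\kappa_1\gamma$.
- Take $\alpha_0$ from Lemma 5.2 for $\eta=\kappa_2/(200CQ^4)$.
- Let $\kappa_3>0$ be sufficiently small.

For integers $t$, put $W_t=Q^tw_{Q^t}$ if $1\le Q^t\le n$, and $W_t=0$ otherwise.

A *demand* is a set of one or two vertices of $G$. An *instance of level $T\in\mathbb Z$* assigns nonnegative weights to the demands so that, for each $i\in\{1,2\}$, the vertices in demands of size $i$ and positive weight are dominated by at most $Q^T$ vertices. Demands of weight zero are regarded as deleted. The *mass* of a demand of size $i$ is $\kappa_i$ times its weight.

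The *score* of a labeling is the total weight of the active edges $e_i$ and of the covered demands. The *potential* of the instance is
$$\Pi=(\text{total mass of the demands})+\kappa_3\sum_{t\le T}W_t.$$

For $t\ge t'$, let $\phi_i(t,t')$ be the maximum, over sets $S$ with $|S|\le Q^t$, of the least weight of demands of size $i$ that must be deleted so that the vertices of the remaining ones have rank at most $Q^{t'}$ on $S$. Passing to a column basis shows that
$$\phi_i(t,t'')\le\phi_i(t,t')+\phi_i(t',t'')\qquad(t\ge t'\ge t'').$$
Decreasing weights does not increase $\phi_i$, and adding demands increases it by at most their weight. Put
$$h(t)=\kappa_1\phi_1(t,t-1)+\kappa_2\phi_2(t,t-1)+\kappa_3W_t.$$
By deleting demands, an instance of level $T$ can be lowered to any level $T'<T$ at a cost in potential of at most $\sum_{T'<t\le T}h(t)$. To do so, reduce the rank on each dominating set and pass to a column basis.

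Finally, let $\omega$ be the largest total weight of the demands of size two at a single vertex. The *reserve* of the instance is
$$\rho=\tfrac14h(T+1)+C\omega Q^T.$$

**Lemma 5.3.** *Every instance of level $T$ has a balanced labeling with score at least $\Pi-\rho$ and support of size at most $Q^{T+2}$.*

*Proof.* We use induction on $T$. For $T<0$ we have $\Pi=0$, and the zero labeling works.

If $h(T)\le\rho/2$, lower the instance to level $T-1$. This costs at most $h(T)$, and the new reserve is at most $h(T)/4+\rho/Q$. These sum to at most $\rho$, so induction applies.

Otherwise, choose $t\le T$ maximizing $10^th(t)$, and put $h=h(t)$. Then $h>\rho/2$ and $t\ge0$. Moreover,
$$h(t')\le10^{t-t'}h\quad(t'\le T),\qquad h(T+1)\le8h,\qquad C\omega Q^T\le2h.\tag{3}$$

One of the three terms of $h(t)$ is at least $h/3$, which gives three cases. In each we specify:

- an integer $g\ge4$, and we put $T'=t-g$ and $L=10^{g+1}h$;
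- a set $S$ and a possibly random set $U\supseteq S$ with $|U|\le Q^{t+1}$;
- a possibly empty family $\mathcal B$ of old demands, of mass at most $11h$;
- a possibly empty family of new demands, dominated by at most $Q^{T'}/2$ vertices.

Let $\Pi'$ be the mass of the new demands, and let $\omega'$ be their value of $\omega$.

We first describe the common part of the three cases. By (3), we have $\sum_{T'\le t'\le T+1}h(t')\le L$. Construct an instance of level $T'$ as follows.

1. Delete $\mathcal B$.
2. Delete demands so that those of each size are dominated by at most $Q^{T'-1}$ vertices, and drop the terms $W_{t'}$ with $t'>T'$ from the potential.
3. Delete demands so that those of each size have rank at most $Q^{T'}$ on $S$.
4. For each outcome of $U$, declare some of the remaining demands *lost*, so that the others of each size have rank at most $Q^{T'}$ on $U$. Multiply the weight of each demand by the probability that it is not lost.
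5. Add the new demands.

Each of the first four steps can be done at a cost in potential of at most $L$. By (3), the new reserve is at most $L+\Pi'/4+C\omega'Q^{T'}$. So induction gives a balanced labeling $z$, not depending on the outcome of $U$, whose score in the new instance is at least
$$\Pi-5L+\tfrac34\Pi'-C\omega'Q^{T'}.\tag{4}$$

Let $B_0$ consist of the support of $z$ and of vertices whose rows on $S$ form a basis for those of the old demands left after step 3. Let $B(U)$ be a similar basis on $U$ for the old demands that are not lost. Both sets have size at most $Q^{T'+3}$.

We shall pass from $z$ to a balanced labeling $z+u_1+u_2$. Here $u_1$ is supported on $S\setminus B_0$ and $u_2$ on $U\setminus B_0$, with $Au_1=0$ on $B_0$ and $Au_2=0$ on $B(U)$. The support then has size at most $Q^{T'+2}+Q^{t+1}\le Q^{T+2}$.

Active edges stay active, and the neighbour sums at retained old demands do not change unless the demand is lost. Hence, by step 4, these edges and demands contribute to the original score, in expectation, at least (4) minus the weight of the new demands covered by $z$. We show that the additional gain raises the expected score to at least $\Pi$.

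**Case 1:** $\kappa_1\phi_1(t,t-1)\ge h/3$.

Let $U=S$ attain the maximum in $\phi_1(t,t-1)$, and let $g=6$. Take $\mathcal B$ empty and add no new demands.

Since $6|B_0|\le Q^{t-1}$, the demands of size one whose rows are nonzero on some $V_c(z,S,B_0)$ have weight at least $\phi_1(t,t-1)$. None of them survived step 3. By Lemma 3.1, some extension covers a sixth of this weight. The gain is at least $h/(18\kappa_1)\ge5L$.

**Case 2:** $\kappa_2f\ge h/3$, where $f=\phi_2(t,t-1)$.

Let $S^0$ attain the maximum in the definition of $f$. By (3), we have $\phi_2(t,t-2)\le11h/\kappa_2\le33f$. Let $\mathcal B$ be a family of demands of size two, of weight at most $\phi_2(t,t-2)$, whose deletion leaves rank at most $Q^{t-2}$ on $S^0$.

For a subspace $X\subseteq\mathbb F_2^{S^0}$, let $m(X)$ be the total weight of the incidences between a pair of $\mathcal B$ and a vertex whose row on $S^0$ lies in $X$. Put $\lambda=132f/Q^{t-1}$. As in the principal partition of a matroid, choose $X_0$ maximizing $m(X)-\lambda\dim X$.

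Since $m(X_0)\le66f$, we have $\dim X_0\le Q^{t-1}/2$. By the choice of $S^0$, the pairs of $\mathcal B$ with a row outside $X_0$ therefore have weight at least $f$. Order each of them as $(a,b)$ with $A_b|_{S^0}\notin X_0$. Comparing $X_0$ with $X_0+X$ shows that those with $A_b|_{S^0}\in X$ have weight at most $\lambda\dim X$.

By (3), we also have $\phi_2(T,t)\le h/(9\kappa_2)\le f/3$. So a subfamily $\mathcal B'$ of these ordered pairs, of weight at least $2f/3$, is dominated by at most $Q^t$ vertices. Add these vertices to $S^0$ to obtain $S$, and put $s=2Q^t$. There are two possibilities.

- **(2a)** Some subfamily of $\mathcal B'$ of weight at least $f/3$ has its vertices $a$ of rank at most $Q^{t-6}/2$ on $S$. Replace $\mathcal B'$ by this subfamily and let $g=6$. For each of its pairs, create a new demand $\{a\}$ with $\gamma$ times the weight of the pair. A column basis dominates these demands.
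- **(2b)** There is no such subfamily. Let $g=10$ and add no new demands.

Let $f'\ge f/3$ be the weight of $\mathcal B'$, and let $\mu$ be the distribution on $\mathcal B'$ proportional to weight. It is $800Q$-spread. By (3), its load is at most $3\omega/f\le18/(CQ^t)=\theta/s$.

Let $Y$ be the sample in Theorem 3.3, and put $U=S\cup Y$. For large $Q$ we have $|U|\le Q^{t+1}$ and
$$|B_0|,\ |B(U)|\le Q^{t-3}\le10^{-8}p^2\Lambda^{-2}s.$$

In (2a), the new demands covered by $z$ have weight $\gamma f'x$, where $x=\mu(z\text{ covers }a)$. If $x\ge p$, then Theorem 3.3 with $y=0$ gives an expected gain of at least $\gamma f'$ on $\mathcal B'$. If $x<p$, we keep $z$. Since $\Pi'=\kappa_1\gamma f'$ and $\omega'=0$, in either event the expected score is at least
$$\Pi-5L+(\tfrac34\kappa_1-p)\gamma f'\ge\Pi-5L+\kappa_1\gamma f/6.$$

In (2b), we have $6|B_0|\le Q^{t-6}/2$. So for at least half of the $\mu$-measure, the row $A_a$ is nonzero on some $V_c(z,S,B_0)$. By Lemma 3.1, some step covers $a$ with probability at least $1/12\ge p$. Theorem 3.3 now gives an expected score of at least $\Pi-5L+\gamma f'$.

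Both bounds are at least $\Pi$, because $5L\le15\cdot10^{11}\kappa_2f\le\kappa_1\gamma f/6$.

**Case 3:** $\kappa_3W_t\ge h/3$.

Apply Lemma 5.2 with $N=Q^t$. Let $U=S=S_N$, and take $\mathcal B$ empty. Let $g$ be the least integer such that
$$Q^{3-g}\le\kappa_2\alpha^2/(100C).$$
Then $g\ge4$, and $g$ is bounded because $\alpha\ge\alpha_0$. Also $|B_0|\le\kappa_2\alpha^2N/100$.

In alternative (a), we add no new demands and gain at least $\alpha W_t$.

In alternative (b), the new demands are the given pairs, each with weight $w_N/3$. By the minimality of $g$, they are dominated by at most $\eta\alpha^2N\le Q^{T'}/2$ vertices. We have
$$\Pi'\ge\kappa_2\alpha W_t/3,\qquad C\omega'Q^{T'}\le\kappa_2\alpha W_t/100.$$
The extension from Lemma 5.2 recovers the weight of the new demands covered by $z$, up to a loss of at most $w_N|B_0|/\alpha\le\kappa_2\alpha W_t/100$.

So in both alternatives the score is at least $\Pi-5L+\kappa_2\alpha W_t/5$. Since $L\le3\cdot10^{g+1}\kappa_3W_t$, this is at least $\Pi$ when $\kappa_3$ is sufficiently small. ∎

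*Proof of Theorem 5.1.* Apply Lemma 5.3 to the instance without demands, at a level $T$ with $Q^T\ge n$. Its reserve is zero. We obtain active edges $e_i$ of total weight at least $\kappa_3\sum_tW_t$. The weights are nonincreasing, so $\sum_iw_i\le Q\sum_tW_t$. Take $c_2=\kappa_3/Q$. ∎

## 6. Edges of even induced subgraphs

We recall from Jaeger [7] that every $3$-edge-connected multigraph has three spanning trees with no edge common to all three. We are now ready to prove the main result.

**Theorem 6.1.** *There is a constant $c_0>0$ such that every graph $G$ with exactly $m_0$ non-bridge edges satisfies*
$$c_0m_0\le f_e^*(G)\le m_0.$$

*Proof.* The upper bound holds because an even subgraph meets every edge cut in an even number of edges.

The $2$-edge-connected components of $G$ are the nodes of a forest whose edges are the bridges. In a proper $2$-colouring of this forest, one class carries at least $m_0/2$ edges, and its members are pairwise nonadjacent. So it suffices to prove the lower bound for a $2$-edge-connected graph $G$ with $m$ edges. We may assume that $G$ is not a cycle.

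Let $r$ be the cycle rank of $G$. Suppressing the vertices of degree two gives a multigraph of minimum degree at least three, which has at most $3r$ edges. These correspond to paths of $G$, possibly closed, which we call *threads*. If the threads with at most three edges contain at least $m/2$ edges, then $r\ge m/18$ and Lemma 4.4 applies. So assume that the *long* threads, those with at least four edges, contain at least $m/2$ edges.

Two edges are in the same *series class* if they are equal or form an edge cut. Every thread lies in one class, and every even subgraph is a union of classes. Choose one representative edge from each class. If the class contains a long thread, take three consecutive inner vertices $v,x,v'$ of this thread and choose the edge $vx$.

Contracting all other edges leaves a multigraph with no edge cut of size one or two. By Jaeger's result, one of its spanning trees avoids a set $F$ of representatives of the special form $vx$ whose classes have at least $m/6$ edges in total. Then $G-F$ is connected, and the middle vertices $x$ belonging to $F$ are leaves in it. Let $H$ be the connected graph obtained by deleting them.

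Apply Theorem 5.1 to $H$ and the corresponding pairs $\{v,v'\}$, each weighted by the size of its class. If $v$ and $v'$ are defects, then their labels are nonzero, and we give $x$ a colour different from both. Otherwise we give $x$ the label $0$.

The resulting labeling of $G$ is balanced, and $vx$ is active for every pair of defects. The active edges form an even subgraph, so they include the whole class of each such edge. Hence at least $c_2m/6$ edges are active, and Lemma 2.1 gives $f_e^*(G)\ge c_2m/24$. ∎

The number of non-bridge edges is at least the cycle rank. When the minimum degree is at least three, the cycle rank is at least $m/3$. We thus obtain the following.

**Corollary 6.2.** *Let $G$ be a graph with $n\ge1$ vertices and $m$ edges. Then $f_e^*(G)\ge c_0(m-n+1)$. If $G$ is bridgeless, then $f_e^*(G)\ge c_0m$. If $G$ has minimum degree at least three, then $f_e^*(G)\ge c_0m/3$.*

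Minimum degree two is not enough, as two triangles joined by a long path show.

**Remark 6.3.** The constant $c_0$ cannot exceed $1/4$. Take $k\ge2$ copies of the path on four vertices, and add all edges between different copies. This graph is bridgeless and has $16\binom k2+3k$ edges.

In an even induced subgraph, the vertices taken from one copy all have the same degree parity within that copy. This is impossible for three or four vertices of the path. So the subgraph has at most $4\binom k2+k$ edges. We do not know the best value of $c_0$.
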